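\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\um}{{\bf u}_-}
\newcommand{\up}{{\bf u}_+}
\renewcommand{\d}{\partial}

\begin{document}

\title[Planar contact manifolds and Khovanov homology]
{Transverse links in planar contact manifolds and Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Plamenevskaya's transverse invariant from the standard 3-sphere to every contact 3-manifold supported by a planar open book. The invariant takes values in the Khovanov skein lasagna module of a 4-manifold determined by the open book, and its quantum degree records the self-linking number. It is zero for stabilized links and non-zero for quasipositive braids. For the empty link it gives a contact class, which vanishes on overtwisted structures and does not vanish on fillable ones.
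\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transverse links outside the 3-sphere}
Plamenevskaya \cite{Pl} assigned to each transverse link $L$ in $(S^3,\xi_{std})$ a class $\psi(L)$ in Khovanov homology, and proved that it is a transverse invariant up to sign. This class has since been carried over to $sl(N)$ homology \cite{Wu}, lifted to the Bar-Natan complex and to the Khovanov spectrum \cite{LNS}, and shown to be natural under a class of cobordisms generalizing complex curves \cite{HS}. All of these results concern the standard sphere. The transverse invariants of knot Floer homology, by contrast, exist in arbitrary contact 3-manifolds \cite{LOSS, BVV}. To our knowledge, $\psi$ has not been defined in any other closed contact manifold.

\subsection{The invariant $\psi(T;\alpha)$}
We define $\psi$ for transverse links in every \emph{planar} contact manifold $(Y,\xi)$, that is, one supported by an open book with pages of genus zero. This covers all overtwisted structures on closed 3-manifolds \cite{Et1}, all tight structures on lens spaces \cite{Sch}, and the tight structure on $\#^r(S^1\times S^2)$. The links need not be null-homologous.

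A planar open book with $r+1$ binding components, one of them distinguished, presents $Y$ as surgery on a framed closed pure braid $K=K_1\cup\dots\cup K_r\subset S^3$. Let $X$ be the trace of this surgery. Given a closed braid $T\subset Y$ and a vector $\alpha$ of $r$ non-negative integers, we add $\alpha_i$ parallel copies of $K_i$ to $T$, take the class $\psi$ of the resulting braid in $S^3$, and cap off the copies with cores of the 2-handles. This produces an element $\psi(T;\alpha)$ of the skein lasagna module $\Sk(X;T)$ of Morrison, Walker and Wedrich \cite{MWW}.

Our main result, Theorem \ref{main}, says that these elements, for all sufficiently large $\alpha$, form a transverse invariant. The reason is that a positive Markov move about the $i$-th binding component is a slide over the $i$-th handle along a positive band, and its only effect is to shift $\alpha_i$ by one. When the page is a disk, $X=B^4$ and we recover the invariant of \cite{Pl}.

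The properties established in \cite{Pl} also extend. The quantum degree determines the self-linking number (Proposition \ref{deg}). The invariant vanishes on stabilized links (Theorem \ref{stab}) and is non-zero on quasipositive braids (Corollary \ref{qp}). Two further results have no counterpart for the disk. First, a planar stabilization of the open book tensors the invariant with a non-zero class (Theorem \ref{obstab}). Second, the invariant of the empty link is zero if $\xi$ is overtwisted and non-zero if $\xi$ is fillable (Theorem \ref{contact}).

\subsection{Related work and open questions}
The proof of invariance follows the scheme of \cite{Pl} and \cite{BVV}, using Pavelescu's Markov theorem \cite{Pa}. Capping off all but one binding component is a familiar device in the study of planar open books \cite{Et1, Ba}. Our non-vanishing results rest on Ren's computation for torus links \cite{Ren} and on the work of Ren and Willis \cite{RW}, from whom we also take the idea of detecting lasagna classes inside connected sums of projective planes. Baldwin and Plamenevskaya \cite{BP} defined a different Khovanov-type contact element of an open book, which lies in a page of a spectral sequence converging to Heegaard Floer homology. Rasmussen's invariant and the resulting Bennequin-type bound were extended to $\#^r(S^1\times S^2)$ in \cite{MMSW}.

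One would like an invariant for every closed contact 3-manifold, independent of the open book. We do not achieve this. Planarity is a real restriction \cite{Et1}, and we compare two open books only when they are related by planar stabilizations. We also do not decide whether $\psi$ can distinguish transverse knots with the same classical invariants.

\section{Preliminaries on planar open books}

Write $\N=\{0,1,2,\dots\}$. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$, and put $e_0=0$.

Let $\Sigma$ be a disk $D$ with $r$ open disks $D_1,\dots,D_r$ removed, and set $\d_0\Sigma=\d D$, $\d_i\Sigma=\d D_i$. Fix a diffeomorphism $\phi$ of $\Sigma$ that is the identity near the boundary, and let $(Y,\xi)$ be the contact manifold supported by $(\Sigma,\phi)$. Then $Y$ is the union of the mapping torus $M$ of $\phi$ and neighborhoods of the binding components $B_0,\dots,B_r$.

Extend $\phi$ to $D$ by the identity. The extension is isotopic to the identity rel boundary, so its mapping torus is $D\times S^1$, the complement of a braid axis $B_0$ in $S^3$. The centers of the $D_i$ sweep out a closed pure braid $K=K_1\cup\dots\cup K_r$. The other points of $D_i$ sweep out parallel copies of $K_i$, which define a framing $f_i\in\Z$. A parallel copy lying on $\d M$ is a meridian of $B_i$. Hence $Y=\d X$, where
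$$
X=B^4\cup\{\text{2-handles along }K_i\text{ with framings }f_i\}.
$$

A \emph{closed braid} in $Y$ is a link $T\subset M$, possibly empty, that is positively transverse to the pages. If $T$ meets a page in the set $P$, it is described by its monodromy $\phi_T$, a mapping class of $(\Sigma,P)$ which becomes $\phi$ when $P$ is forgotten. Every closed braid determines a transverse isotopy class in $(Y,\xi)$. Since $M\subset D\times S^1$, it is also a closed braid in $S^3$, disjoint from $K$.

The \emph{positive Markov stabilization} of $T$ about $B_i$ is defined as follows. Choose an arc from a point of $P$ to $\d_i\Sigma$, add a marked point near its end, and compose the monodromy with the right-handed half twist along the arc. The new point by itself sweeps out a meridian $m_i$ of $B_i$. So the stabilized braid is a band sum of $T$ and $m_i$, and it is isotoped back to $T$ across the meridian disk.

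\begin{theorem}[Pavelescu \cite{Pa}; see also \cite{BVV}]\label{markov}
Every transverse link in $(Y,\xi)$ is represented by a closed braid. Two closed braids represent transversely isotopic links if and only if they are related by braid isotopies, positive Markov stabilizations about binding components, and their inverses.
\end{theorem}

A left-handed half twist gives the negative Markov stabilization. It takes place in a standard neighborhood of the binding and, as in $S^3$, it represents transverse stabilization.

We will need a formula for the self-linking number; compare \cite{KP, IK}. Suppose that $T$, as a braid in $S^3$, has $n$ strands and writhe $w$. Let $Q$ be the linking matrix of the framed link $K$, let $f=(f_i)$, and let $\lambda=(lk(T,K_i))$.

\begin{lemma}\label{sl}
Let $F\subset Y$ be a Seifert surface for $T$, and put $a_i=-F\cdot B_i$ for $1\le i\le r$. Then $Qa=-\lambda$ and
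$$
sl_F(T)=w-n+a\cdot\lambda-a\cdot f.
$$
\end{lemma}

\begin{proof}
Remove from $F$ the meridian disks in which it meets the neighborhoods of $B_1,\dots,B_r$. What remains is a surface in $S^3\setminus K$ bounded by $T$ and, algebraically, $a_i$ parallel copies of each $K_i$. Taking linking numbers with $K$ and with $B_0$ gives $\lambda+Qa=0$ and $F\cdot B_0=n+\sum a_i$.

Over $M$, identify $\xi$ with the tangent planes to the pages. A constant vector field on $D$ then gives a nowhere zero section $v$ of $\xi|_M$. The push-off $T_v$ satisfies $F\cdot T_v=w+a\cdot\lambda$. The zeros of a generic extension of $v$ are homologous in $Y\setminus M$ to $\sum_{i\ge0}k_iB_i$, with integers $k_i$ that do not depend on $T$. Therefore
$$
sl_F(T)=w+a\cdot\lambda-k_0\Big(n+\sum a_i\Big)+\sum_{i\geq 1}k_ia_i .
$$
Each meridian $m_i$ has self-linking number $-1$ with respect to its meridian disk. For $T=m_0$ this gives $k_0=1$. For $T=m_i$ with $i\ge1$ we have $w=0$, $n=1$, $a=-e_i$ and $\lambda_i=f_i$, so $k_i=1-f_i$. Substituting these values gives the formula.
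\end{proof}

\section{Khovanov homology and skein lasagna modules}

Coefficients are in $\Z$ unless $\Q$ is indicated. We grade $Kh$ as in \cite{Pl}. Thus the generators ${\bf u}_\pm$ of a circle have quantum degree $\pm1$, and a cobordism $S$ induces a map of bidegree $(0,\chi(S))$. A splitting saddle sends $\um$ to $\um\otimes\um$, and a cap sends $\um$ to $1$. The signs of cobordism maps are fixed as in \cite{Bl}; this changes Khovanov's maps only by sign \cite{BHPW}.

\subsection{The class $\psi$ in the 3-sphere}
For a closed braid $L\subset S^3$, the class $\psi(L)\in Kh(L)$ is represented by the oriented resolution with every circle labelled $\um$. We set $\psi(\emptyset)=1$.

\begin{theorem}[Plamenevskaya \cite{Pl}]\label{old}
The class $\psi(L)$ has bidegree $(0,sl(L))$, where $sl(L)$ is the writhe minus the number of strands. Moreover:
\begin{enumerate}
\item Braid isotopies and positive Markov moves preserve $\psi$ up to sign.
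\item The saddle cobordism that resolves a positive crossing preserves $\psi$ up to sign.
\item If a braid word for $L$ contains $\sigma_j^{-1}$ but not $\sigma_j$, then $\psi(L)=0$. In particular, this holds for negative Markov stabilizations.
\end{enumerate}
\end{theorem}

A right-handed half twist along any arc is conjugate to $\sigma_1$. So (1) and (2) show that the saddle removing such a half twist preserves $\psi$ up to sign.

\subsection{Skein lasagna modules}
Let $W$ be a compact oriented 4-manifold and $T\subset\d W$ an oriented link. A \emph{lasagna filling} \cite{MWW} consists of disjoint balls in the interior of $W$, a link $L_j$ in the boundary of each ball, labels $v_j\in Kh(L_j)$, and an oriented cobordism $S$ from $\bigcup L_j$ to $T$ in the complement of the balls. The group $\Sk(W;T)$ is generated by fillings, modulo isotopy, multilinearity in the labels, and one further relation: the part of a filling inside a larger ball may be replaced by the class it induces in the Khovanov homology of the link on the boundary of that ball.

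A filling has bidegree $\sum\deg v_j+(0,\chi(S))$. It also has a homology class in
$$
H_2^T(W)=\{A\in H_2(W,T):\d A=[T]\},
$$
which is a torsor over $H_2(W)$. Both gradings descend to $\Sk(W;T)$.

The papers \cite{MWW, MN, RW} use framed links and the mirror convention for $Kh$. Framings only shift degrees, and we omit them. Our $\Sk(W;T)$ is thus a regraded form of their $\Sk^2_0(-W;T)$. For $T=\emptyset$, our bidegree $(0,j)$ in the class $A$ is their bidegree $(0,A\cdot A-j)$, with the square computed in $W$.

We use the following facts from \cite{MWW, MN}. First, $\Sk(B^4;L)=Kh(L)$. Second, gluing to $W$ a 4-dimensional cobordism that contains a surface starting at $T$ induces a map of skein lasagna modules. In particular, an isotopy $G$ of $T$ induces an isomorphism $G_*$. Third, over $\Q$ the union of fillings gives an isomorphism
\begin{equation}\label{kunneth}
\Sk(W_1;T_1)\otimes\Sk(W_2;T_2)\cong\Sk(W_1\natural W_2;T_1\sqcup T_2).
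\end{equation}

Now let $W$ be the trace of a framed link $J\subset S^3$, and let $T$ lie in the exterior of $J$. Let $C$ be a collection of oriented parallel copies of components of $J$. For $v\in Kh(T\cup C)$, denote by
$$
[v]\in\Sk(W;T)
$$
the filling with a single ball, concentric with $B^4$ and labelled by $v$, whose surface is $(T\cup C)\times I$ together with parallel cores capping off $C$. If $S$ is a cobordism from $T$ to $T'$ in the exterior of $J$, then enlarging the ball shows that
\begin{equation}\label{absorb}
S_*[v]=[(S\cup (C\times I))_*v].
\end{equation}
Handle slides have a similar description.

\begin{lemma}\label{slide}
Let $m$ be a union of $d$ disjoint framing curves on the boundary of the exterior of $J$. Let $T'$ be obtained by joining each of these curves to $T$ by one oriented band, the bands being disjoint and lying in the exterior. Let $G$ be the isotopy from $T'$ to $T$ in $\d W$ that slides over the handles, and let $s:Kh(T'\cup C)\to Kh(T\cup m\cup C)$ be induced by the $d$ saddles that cut the bands. Then $G_*[v]=[s(v)]$.
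\end{lemma}

\begin{proof}
The curves of $m$ bound disjoint meridian disks in the surgery solid tori, and the interiors of these disks miss $T$ and the bands. Consider the cobordism in $\d W\times I$ that first cuts the bands and then caps off $m$ with the disks. Each cap cancels a saddle, so this cobordism is isotopic rel boundary to the trace of $G$. Glue it to $[v]$. The saddles can be absorbed into the ball, which changes the label to $s(v)$. The meridian disks, pushed into the 2-handles, become parallel cores.
\end{proof}

\subsection{The projective plane}
Let $\PP$ be the trace of the $(+1)$-framed unknot, a punctured $\mathbb{CP}^2$. Let $T_{p,q}$ consist of $p+q$ parallel copies of this framed unknot, $q$ of them with reversed orientation. As an unoriented link it is the torus link $T(p+q,p+q)$, and $T_{d,0}$ is the closure of the positive full twist on $d$ strands. For $d\geq0$ put
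$$
\theta_d=[\psi(T_{d,0})]\in\Sk(\PP;\emptyset).
$$
This element has homology class $d$ and bidegree $(0,d^2-d)$. In our gradings, the results that we need read as follows.

\begin{theorem}\label{ren}
(1) \cite[Theorem 2.1, Corollary 2.2]{Ren} For $p\ge q\ge0$, the group $Kh^{0,j}(T_{p,q})$ is zero for $j<(p-q)^2-2p$ and is $\Z$ for $j=(p-q)^2-2p$. For $q\geq1$, let $s$ be the saddle from $T_{p-1,q-1}\sqcup(\text{unknot})$ to $T_{p,q}$ that splits the unknot into two oppositely oriented copies. Then $v\mapsto s(v\otimes\um)$ is an isomorphism between the lowest groups of $T_{p-1,q-1}$ and $T_{p,q}$.

(2) \cite[Section 1.6]{RW} The summand of $\Sk(\PP;\emptyset)$ in class $d\ge0$ and bidegree $(0,d^2-d)$ is $\Z$.
\end{theorem}

\begin{lemma}\label{theta}
For every $d\geq0$, the element $\theta_d$ is non-zero over $\Q$.
\end{lemma}

\begin{proof}
By the 2-handlebody formula of \cite{MN}, the summand in Theorem \ref{ren}(2) is generated by elements $[v]$ with $v\in Kh(T_{d+q,q})$, and $[s(v\otimes\um)]=\pm[v]$. There are $d+2q$ cores, so $v$ has quantum degree $d^2-2(d+q)$ and lies in the lowest group. By Theorem \ref{ren}(1) and induction on $q$, the element $[v]$ equals $[v_0]$ for some $v_0\in Kh^{0,d^2-2d}(T_{d,0})$. This group is generated by $\psi(T_{d,0})$, which is the only generator of the chain complex in that bidegree. So $\theta_d$ generates an infinite cyclic summand.
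\end{proof}

\section{Definition of the invariant}

Let $T\subset Y$ be a closed braid, and let $\alpha\in\N^r$. Let $K^\alpha$ consist of $\alpha_i$ parallel copies of each $K_i$, oriented in the braid direction. Then
$$
L_\alpha(T)=T\cup K^\alpha
$$
is a closed braid in $S^3$, and we define
\begin{equation}
\psi(T;\alpha)=[\psi(L_\alpha(T))]\in\Sk(X;T).
\end{equation}
Moving the copies inside $D_i\times S^1$ is a braid isotopy that extends over the cores, so their position does not matter, up to sign.

The basis of $H_2(X)=\Z^r$ given by the 2-handles, together with the class of a Seifert surface for $T$ in $S^3$, identifies $H_2^T(X)$ with $\Z^r$. In these coordinates $\psi(T;\alpha)$ has class $\alpha$. We therefore regard $\alpha$ as an element of $H_2^T(X)$. An isotopy $G$ between closed braids induces a bijection $\alpha\mapsto G_*\alpha$ of these torsors, which is a translation of $\Z^r$. We say that a statement holds \emph{for large $\alpha$} if it holds whenever all $\alpha_i$ exceed some constant. This notion is preserved by translations.

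The elements associated with the empty link will be denoted by
$$
c(\alpha)=\psi(\emptyset;\alpha)\in\Sk(X;\emptyset).
$$

\begin{prop}\label{deg}
The element $\psi(T;\alpha)$ has homological degree $0$ and quantum degree
$$
w-n+2\lambda\cdot\alpha+\alpha\cdot Q\alpha-f\cdot\alpha .
$$
If $T$ bounds a Seifert surface $F\subset Y$, and $\alpha=[F]+b$ with $b\in\N^r\subset H_2(X)$, then this degree is $sl_F(T)$ plus the quantum degree of $c(b)$.
\end{prop}

\begin{proof}
The braid $L_\alpha(T)$ has $n+\sum\alpha_i$ strands. Its writhe is
$$
w+2\lambda\cdot\alpha+\sum_{i\ne j}Q_{ij}\alpha_i\alpha_j+\sum_i f_i\alpha_i(\alpha_i-1).
$$
The surface of the filling has Euler characteristic $\sum\alpha_i$. This gives the first claim.

The class $[F]$ has the coordinates $a$ of Lemma \ref{sl}. Substitute $\alpha=a+b$ and use $Qa=-\lambda$. The degree becomes
$$
(w-n+a\cdot\lambda-a\cdot f)+(b\cdot Qb-f\cdot b).
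$$
The first term is $sl_F(T)$, and the second is the degree of $c(b)$.
\end{proof}

We now examine the moves of Theorem \ref{markov}.

\begin{lemma}\label{moves}
Let $\alpha\in\N^r$.

(1) If $G$ is a braid isotopy from $T'$ to $T$, then $G_*\psi(T';\alpha)=\pm\psi(T;\alpha)$.

(2) Let $T'$ be a positive Markov stabilization of $T$ about $B_i$, where $0\le i\le r$, and let $G$ be the isotopy from $T'$ to $T$ across the meridian disk. Then
$$
G_*\psi(T';\alpha)=\pm\psi(T;\alpha+e_i).
$$
\end{lemma}

\begin{proof}
A braid isotopy takes place in $M$. With $K^\alpha$ held fixed, it is a braid isotopy from $L_\alpha(T')$ to $L_\alpha(T)$. Similarly, a positive Markov move about $B_0$ takes place in the exterior of $K$, and it is an ordinary positive Markov move on $L_\alpha(T)$. In both cases the claim follows from (\ref{absorb}) and Theorem \ref{old}(1).

Now let $i\geq1$. The meridian $m_i$ is a framing curve of $K_i$, oriented in the braid direction. Hence
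$$
T\cup m_i\cup K^\alpha=L_{\alpha+e_i}(T).
$$
The braid $T'$ is a band sum of $T$ and $m_i$, and $G$ is the slide over the $i$-th handle. By Lemma \ref{slide},
$$
G_*\psi(T';\alpha)=[s(\psi(L_\alpha(T')))],
$$
where $s$ cuts the band. As a closed braid in $S^3$, the link $L_\alpha(T')$ is obtained from $L_{\alpha+e_i}(T)$ by inserting one right-handed half twist, and $s$ is the saddle that removes it. By Theorem \ref{old}, $s(\psi(L_\alpha(T')))=\pm\psi(L_{\alpha+e_i}(T))$.
\end{proof}

\begin{theorem}\label{main}
Let $(Y,\xi)$ be supported by a planar open book, and let $X$ be the associated 4-manifold. If the closed braids $T_0$ and $T_1$ represent transversely isotopic links, then there is an isotopy $G$ from $T_0$ to $T_1$ such that
$$
G_*\psi(T_0;\alpha)=\pm\psi(T_1;G_*\alpha)\quad\text{for large }\alpha.
$$
One may take for $G$ any isotopy that is homotopic to a sequence of braid isotopies and positive Markov moves.
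\end{theorem}

\begin{proof}
Theorem \ref{markov} provides such a sequence, and $G_*$ depends only on the homotopy class of $G$. Suppose the sequence contains $N$ Markov moves about $B_1,\dots,B_r$. Each of them changes one coordinate of $\alpha$ by $\pm1$. If all $\alpha_i\geq N$ at the start, then the coordinates remain non-negative throughout. Lemma \ref{moves} then applies at every step, in one direction or the other.
\end{proof}

We write $\psi(T)$ for the family of elements $\pm\psi(T;\alpha)$, where two families are identified if they agree for large $\alpha$. In particular, $\psi(T)=0$ means that $\psi(T;\alpha)=0$ for large $\alpha$. By Theorem \ref{main}, this condition depends only on the transverse link. For $r=0$ the family has a single member, the class of \cite{Pl}.

\section{Properties of $\psi(T)$}

\subsection{Transverse stabilization}

\begin{theorem}\label{stab}
If $T$ is the transverse stabilization of another link in $(Y,\xi)$, then $\psi(T)=0$.
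\end{theorem}

\begin{proof}
Represent the other link by a closed braid $T_0$. By Theorem \ref{main} we may assume that $T$ is a negative Markov stabilization of $T_0$ about $B_0$. Then $L_\alpha(T)$ is a negative Markov stabilization of $L_\alpha(T_0)$ for every $\alpha$, and Theorem \ref{old}(3) applies.
\end{proof}

\subsection{Positive half twists}

\begin{theorem}\label{half}
Suppose that $\phi_{T'}=h\phi_T$, where $h$ is the right-handed half twist along an arc joining two marked points. Let $S\subset Y\times I$ be the saddle cobordism from $T'$ to $T$ that removes $h$. Then $S_*\psi(T';\alpha)=\pm\psi(T;\alpha)$ for all $\alpha\in\N^r$.
\end{theorem}

\begin{proof}
The arc avoids the disks $D_i$, so $S\cup(K^\alpha\times I)$ removes a right-handed half twist from $L_\alpha(T')$. Apply (\ref{absorb}) and Theorem \ref{old}.
\end{proof}

\subsection{Positive Dehn twists}
Let $\gamma\subset\Sigma\setminus P$ be a simple closed curve, and let $\tau_\gamma$ be the right-handed Dehn twist about it. The mapping class $\tau_\gamma\phi_T$ defines a closed braid $T'$ in the open book $(\Sigma,\tau_\gamma\phi)$. Denote the corresponding framed link and 4-manifold by $K'$ and $X'$. Let $E\subset D$ be the disk bounded by $\gamma$, and put
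$$
d(\alpha)=|P\cap E|+\sum_{D_i\subset E}\alpha_i .
$$

\begin{theorem}\label{dehn}
Attaching a $(+1)$-framed 2-handle to $X'$ along $\gamma$ turns $(X',T')$ into $(X\natural\PP,T)$. Over $\Q$, the induced map
$$
\Sk(X';T')\to\Sk(X;T)\otimes\Sk(\PP;\emptyset)
$$
sends $\psi(T';\alpha)$ to $\pm\psi(T;\alpha)\otimes\theta_{d(\alpha)}$ for every $\alpha\in\N^r$. In particular, if $\psi(T;\alpha)$ is non-zero over $\Q$, then so is $\psi(T';\alpha)$.
\end{theorem}

\begin{proof}
The link $T'\cup K'$, with the framing of $K'$, is obtained from $T\cup K$ by putting a positive full twist into a solid cylinder $E\times[0,\epsilon]$. The curve $\gamma$ is an unknot encircling this cylinder. Write $L=L_\alpha(T)$, $L'=L_\alpha(T')$ and $d=d(\alpha)$. After an isotopy of $D$, the $d$ strands in the cylinder are consecutive in a braid diagram. The diagram of $L'$ is then that of $L$ with a box containing a full twist on these strands.

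Attach the handle along $\gamma$ first, before the handles along $K'$. Slide the whole cylinder over it. By the usual picture of a blow-up \cite[Section 5.1]{GS}, this removes the twist and leaves $\gamma$ as a split unknot. The slide does not depend on $\alpha$. It identifies the manifold built so far with $B^4\natural\PP$, and it takes $T'\cup K'$ to $T\cup K$, respecting framings. This proves the first claim.

Read backwards, the slide forms the band sum of $L$ with $d$ framing curves of the split unknot $\gamma$, along $d$ parallel bands. These curves form $T_{d,0}$, and their full twist becomes the box in $L'$. So cutting the bands amounts to $d$ nested planar saddles next to the box. These close up the box and change the diagram of $L'$ into the split diagram $L\sqcup T_{d,0}$. On the oriented resolution, each saddle divides one circle into two, and it sends $\um$ to $\um\otimes\um$. The saddles therefore take $\psi(L')$ to $\pm\psi(L)\otimes\psi(T_{d,0})$. By Lemma \ref{slide}, the slide takes $[\psi(L')]$ to
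$$
\pm\psi(L)\otimes\theta_d\in\Sk(B^4\natural\PP;L).
$$

Now attach the remaining 2-handles and cap off $K^\alpha$ with cores. This gives the stated formula. The last claim follows from (\ref{kunneth}) and Lemma \ref{theta}.
\end{proof}

\subsection{Changing the page}
Attach a 1-handle to $\Sigma$ with both feet on $\d_i\Sigma$, where $0\le i\le r$. The resulting oriented surface $\bar\Sigma$ is planar, and $\d_i\Sigma$ has been divided into two boundary components. Number them $i$ and $r+1$, in either order. Extend $\phi_T$ by the identity to $\bar\phi_T$, and let $\bar X$ be the associated 4-manifold. The cocore $\delta$ of the 1-handle gives a sphere $S_\delta\subset\d\bar X$, the union of $\delta\times S^1$ and two meridian disks of the binding. This sphere is disjoint from $T$.

\begin{lemma}\label{three}
Attaching a 3-handle to $\bar X$ along $S_\delta$ gives $X$. For $\alpha\in\N^r$ and $k\in\N$, the induced map sends $\psi(T;(\alpha,k))$ to $\pm\psi(T;\alpha+ke_i)$.
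\end{lemma}

\begin{proof}
If $i=0$, then $K_{r+1}$ is a split $0$-framed unknot, and the 3-handle cancels its 2-handle. The $k$ copies of $K_{r+1}$ form a split unlink labelled $\um^{\otimes k}$. After the cancellation, their cores are isotopic to the obvious spanning disks. Each disk sends $\um$ to $\pm1$, which leaves $\pm\psi(T;\alpha)$.

If $i\ge1$, then $K_{r+1}$ is a parallel copy of $K_i$ with the same framing. The 3-handle fills the gap between the two 2-handles and merges them into one. The $\alpha_i+k$ cores become parallel cores of this handle, and the label is unchanged.
\end{proof}

Call a closed braid \emph{quasipositive} if $\phi_T$ is a product of right-handed half twists and right-handed Dehn twists about simple closed curves in $\Sigma\setminus P$. For the disk this is the usual notion, because a full twist is a product of positive half twists.

\begin{cor}\label{qp}
If $T$ is quasipositive, then $\psi(T;\alpha)$ is non-zero over $\Q$ for every $\alpha\in\N^r$. In particular, $T$ is not a transverse stabilization.
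\end{cor}

\begin{proof}
Theorems \ref{half} and \ref{dehn} allow us to remove the factors of $\phi_T$ one at a time. So we may assume that $\phi_T$ is the identity. Then $r$ applications of Lemma \ref{three} with $i=0$ send $\psi(T;\alpha)$ to $\pm\um^{\otimes n}$, which is non-zero in the Khovanov homology of the $n$-component unlink. The last statement follows from Theorem \ref{stab}.
\end{proof}

Now let $\gamma\subset\bar\Sigma\setminus P$ be a simple closed curve that crosses $\delta$ once. Then $\tau_\gamma\bar\phi_T$ describes a closed braid $T'$ in a planar positive stabilization of $(\Sigma,\phi)$, and $T'$ represents the same transverse link as $T$ \cite{BVV}. Let $X'$ be the 4-manifold of the stabilized open book.

\begin{theorem}\label{obstab}
There is a diffeomorphism $(X',T')\cong(X\natural\PP,T)$ under which, over $\Q$,
$$
\psi(T';(\alpha,k))=\pm\psi(T;\alpha+ke_i)\otimes\theta_{d(\alpha,k)}
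$$
for all $\alpha\in\N^r$ and $k\in\N$. Hence $\psi(T')$ vanishes over $\Q$ if and only if $\psi(T)$ does.
\end{theorem}

\begin{proof}
Attach to $X'$ the 2-handle of Theorem \ref{dehn}, obtaining $\bar X\natural\PP$. Then attach the 3-handle of Lemma \ref{three}, obtaining $X\natural\PP$. These two results show that the composite map takes the left side of the formula to the right side.

The belt circle of the 2-handle is a copy of $\gamma$ on a page, so it meets $S_\delta$ transversely in one point. The two handles therefore cancel. Since $T$ is disjoint from $\gamma\cup S_\delta$, the cancellation takes place away from the link. Thus we have only added a collar to $(X',T')$, and the composite map is induced by a diffeomorphism. The last claim follows from Lemma \ref{theta}.
\end{proof}

\section{Examples}

\begin{example}
Let $\Sigma$ be an annulus, and let $\phi$ be the $p$-th power of the right-handed Dehn twist, with $p\ge1$. Then $K$ is the $p$-framed unknot, and $Y$ is a lens space with $H_1(Y)=\Z/p\Z$. Mark one point of $\Sigma$, and let $\tau_0$ and $\tau_1$ be the twists about curves parallel to $\d_0\Sigma$ and $\d_1\Sigma$. Let $T_k$ be the knot with monodromy $\tau_0^k\tau_1^{p-k}$. Then $\psi(T_k)\neq0$ for $0\le k\le p$, and $\psi(T_k)=0$ for $k<0$. In particular, every class in $H_1(Y)$ contains a transverse knot with non-zero invariant.
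\end{example}

\begin{proof}
For $0\le k\le p$ the braid is quasipositive. In general, $L_\alpha(T_k)$ consists of $p$ full twists on $\alpha$ strands and one more strand winding $k$ times around them. For $k<0$ and $\alpha\geq1$, the generator $\sigma_\alpha$ occurs in this braid word, and only with negative exponent. So Theorem \ref{old}(3) applies. Finally, $lk(T_k,K)=k$, so $T_k$ represents $k$ times a generator of $H_1(Y)$.
\end{proof}

\begin{example}\label{local}
Let $T$ be a transverse link in $(S^3,\xi_{std})$, placed in a Darboux ball of $(Y,\xi)$. Over $\Q$, its invariant in $Y$ is $c(\alpha)\otimes\psi_{S^3}(T)$, where $\psi_{S^3}(T)\in Kh(T)$ is its invariant in the sphere.
\end{example}

\begin{proof}
Represent $T$ by a small closed braid around $B_0$. Then $L_\alpha(T)$ has a split diagram $K^\alpha\sqcup T$, and $(X,T)=(X,\emptyset)\natural(B^4,T)$. Apply (\ref{kunneth}).
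\end{proof}

\section{A contact class}

The invariant $c$ of the empty link shares the two basic properties of the Ozsv\'ath--Szab\'o contact class \cite{OS}.

\begin{theorem}\label{contact}
Take any planar open book supporting $(Y,\xi)$, with any distinguished binding component.

(1) If $\xi$ is overtwisted, then $c(\alpha)=0$ for large $\alpha$.

(2) If $\xi$ is weakly symplectically fillable, then $c(\alpha)$ is non-zero over $\Q$ for every $\alpha\in\N^r$.
\end{theorem}

\begin{proof}
(1) Let $U=m_0$, the transverse unknot with $sl=-1$ in a Darboux ball. We claim that $U$ is a stabilization. By Eliashberg's classification \cite{El}, $(Y,\xi)$ has an overtwisted $S^3$ as a connected summand, and we may move $U$ into this summand. In an overtwisted $S^3$, transverse unknots with overtwisted complement exist with every odd self-linking number, and this number determines them up to contactomorphism \cite{Et2}. So a contactomorphism carries the stabilization of such an unknot with $sl=1$ to $U$. The resulting destabilization of $U$ misses a small ball, which we use for the connected sum. This proves the claim.

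By Theorem \ref{stab}, $\psi(U;\alpha)=0$ for large $\alpha$. On the other hand, $\psi(L_\alpha(U))=\psi(K^\alpha)\otimes\um$. By (\ref{absorb}), capping off $U$ with a disk sends $\psi(U;\alpha)$ to $\pm c(\alpha)$.

(2) A weakly fillable planar contact manifold is Stein fillable \cite{NW}, and the monodromy of every planar open book supporting it is then a product of right-handed Dehn twists \cite{We}. So the empty braid is quasipositive, and Corollary \ref{qp} applies.
\end{proof}

Combining this with Example \ref{local} and Theorem \ref{stab} gives the following.

\begin{cor}
A transverse link in $(S^3,\xi_{std})$ whose class $\psi$ is non-zero over $\Q$ does not become a stabilization when it is placed in a Darboux ball of a fillable planar contact manifold.
\end{cor}

\begin{remark}
Holomorphic curves enter the proof of Theorem \ref{contact} only to produce a positive factorization. Corollary \ref{qp} and Theorem \ref{contact}(1) thus give a proof by Khovanov homology of the known fact that a planar open book whose monodromy is a product of right-handed Dehn twists supports a tight contact structure.
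\end{remark}

\begin{remark}
The most obvious attempt to remove planarity fails. Every closed contact 3-manifold has a contact $(\pm1)$-surgery diagram, and one might use its trace in place of $X$. But in our conventions, \cite[Theorem 1.4]{RW} says that $\Sk(W;T)=0$ whenever $W$ contains the trace of a knot whose framing is at most its maximal Thurston--Bennequin number. A single Legendrian surgery in the diagram therefore makes the whole module vanish.
\end{remark}

\end{document}
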